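# Quenched scaling limits of excited random walks on strips, with a universal constant at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quenched functional limit theorems for excited random walks with bounded jumps on ℤ and on strips. Cookies may have either sign, stacks may be infinite, and the environment is stationary and ergodic. If the mean total drift $\delta$ per level satisfies $|\delta|<1$, the walk converges to a perturbed Brownian motion. If $\delta=1$ and two polynomial rate conditions hold, then $X_{\lfloor nt\rfloor}/(\sqrt n\log n)$ converges to $\sigma/2$ times the running maximum of Brownian motion, where $\sigma^2$ is the variance of an unexcited step. In particular, the unidentified constant in the boundary theorem of Dolgopyat and Kosygina is always $1/2$.

## 1. Results

### The model

Let $F$ be a finite set and $\mathbb S=\mathbb Z\times F$. The first coordinate $\ell(z)$ of a site $z$ is its *level*. Fix an integer $J\ge1$ and an irreducible Markov kernel $p$ on $\mathbb S$ that is invariant under horizontal shifts. Assume that from every site the horizontal step of $p$ is bounded by $J$, has mean $0$, and has variance $\sigma^2>0$. Examples are simple random walk on $\mathbb Z\times(\mathbb Z/L\mathbb Z)$ and any irreducible centred finite-range walk on $\mathbb Z$.

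A *cookie* at $z$ is a probability measure on $\{z':|\ell(z')-\ell(z)|\le J\}$. Its *drift* $d$ is its mean horizontal step. Its *deviation* $\lambda$ is its $L^1$ distance from $p(z,\cdot)$. An environment $\omega$ assigns cookies $\omega_z(1),\omega_z(2),\dots$ to each site.

The walk $Z$ starts at a fixed site of level $0$. On its $i$-th visit to $z$ it jumps according to $\omega_z(i)$. Put $X_t=\ell(Z_t)$. We write $P,E$ for the quenched law and expectation, and $\mathbb P,\mathbb E$ for those of $\omega$.

**(H1)** $\mathbb P$ is stationary and ergodic under the horizontal shift. The sum of $|d|$ over the cookies on level $0$ has finite mean. For each $\varepsilon>0$, the number of cookies on level $0$ with $\lambda>\varepsilon$ has finite mean.

**(H2)** With positive probability, every cookie on levels $1,\dots,J$ gives positive mass to $\{\ell\le J\}$. With positive probability, every cookie on these levels gives positive mass to $\{\ell\ge1\}$.

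Let $\delta_x$ be the total drift of all cookies on level $x$, and let $\delta=\mathbb E\delta_0$. In the boundary case we also assume:

**(H3)** There are constants $\gamma\in(0,1]$ and $C$ such that, for all $z$, $k\ge0$ and $n\ge1$,
$$\sum_{i>k}\lambda(\omega_z(i))\le C(1+k)^{-\gamma}\ \text{ a.s.},\qquad \mathbb E\Big|\sum_{x=1}^n(\delta_x-\delta)\Big|\le Cn^{1-\gamma}.$$

Let $\mathsf B$ be a standard Brownian motion. For $|\delta|<1$, the equation
$$\mathsf W_t=\mathsf B_t+\delta\sup_{s\le t}\mathsf W_s-\delta\inf_{s\le t}\mathsf W_s\tag{1}$$
has a pathwise unique continuous solution, and this solution is adapted to $\mathsf B$ [PW, CD]. Below, $\Rightarrow$ denotes weak convergence in $D([0,\infty))$ with the $J_1$ topology.

**Theorem A.** *Assume (H1), (H2) and $|\delta|<1$. For $\mathbb P$-a.e. $\omega$, under the quenched law,*
$$\frac{X_{\lfloor n\cdot\rfloor}}{\sqrt n}\Rightarrow\sigma\mathsf W .$$

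**Theorem B.** *Assume (H1)–(H3) and $|\delta|=1$. For $\mathbb P$-a.e. $\omega$, under the quenched law,*
$$\frac{\delta X_{\lfloor n\cdot\rfloor}}{\sqrt n\,\log n}\Rightarrow\frac\sigma2\,\sup_{s\le\,\cdot}\mathsf B_s .$$

The averaged versions follow by bounded convergence.

### Previous results and what is new

Dolgopyat [D] proved a quenched limit theorem on strips for stationary ergodic **non-negative** cookies with $\delta<1$. For non-negative cookies, recurrence criteria are also known on strips [Z2] and for longer jumps [DP].

Dolgopyat and Kosygina [DK1] allowed both signs. They treated nearest-neighbour walks on $\mathbb Z$ with i.i.d. stacks of bounded height, under the **averaged** law. For $\delta=1$ they obtained the limit $D\sup\mathsf B$ with an unspecified $D>0$. They listed the extension to strips, and the boundary case of [D], as open problems.

Their theorems were later extended to periodic stacks [KP], i.i.d. stacks of unbounded height [Ch], and i.i.d. Markovian stacks [KMP]. A general criterion deducing functional limits from joint Ray–Knight theorems appears in [KMMP]. All of these works concern nearest-neighbour walks on $\mathbb Z$. The boundary constant is still unspecified in [KMP], and [DK2] lists it among the constants that depend on the law of a stack.

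The assumptions of [DK1] imply (H1)–(H3), so our theorems contain both of theirs. To my knowledge, the following are new.

1. Limit theorems for signed cookies on strips and with longer jumps, throughout $|\delta|\le1$.
2. Quenched convergence for signed cookies in stationary ergodic environments, even on $\mathbb Z$. Theorem A needs no mixing and only first moments.
3. The value and universality of the boundary constant. In [DK1], $D=1/2$.

We do not treat $|\delta|>1$, stacks with non-summable drifts such as the general ones in [KP, KMP], or the boundary case without (H3).

### Method

The decomposition of the walk into a martingale and the consumed drift goes back to Zerner [Z1]. As in [D, DK1], we obtain (1) by showing that almost all the drift in the range is consumed. For signed cookies this was previously shown using the branching structure of edge local times [T, BS, KZ, KM], which is not available here. We replace it by a Doob transform estimate for backtracks (Sections 3 and 4). For Theorem B we also prove an approximate Ray–Knight identity (Section 5).

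Throughout, $|\delta|\le1$. We fix $\omega$ in a set of full measure on which the countably many applications of the ergodic theorem below are valid. Constants $c,C>0$ may change from line to line. Intervals of levels are intervals of integers, and integer parts are omitted where harmless.

## 2. Local time estimates

Let $(\mathcal F_t)$ be the natural filtration of $Z$. Write $\Delta X_t=X_{t+1}-X_t$, and let $\overline X_t,\underline X_t$ be the running maximum and minimum. For $x>0$ put
$$T_x=\inf\{t:X_t\ge x\},\qquad T_{-x}=\inf\{t:X_t\le-x\}.$$
Let $d_t,\lambda_t$ be the drift and deviation of the cookie used at time $t$. For a set $I$ of levels define
$$N_I(t)=\sum_{s<t}\mathbf 1_{X_s\in I},\qquad D_I(t)=\sum_{s<t}\mathbf 1_{X_s\in I}\,d_s,\qquad M_I(t)=\sum_{s<t}\mathbf 1_{X_s\in I}(\Delta X_s-d_s).$$
Put $M=M_{\mathbb Z}$. The subscripts $+$ and $-$ stand for $(0,\infty)$ and $(-\infty,0]$. For a site $z$, let $N_z(t)$ be the number of steps from $z$ before time $t$.

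The conditional variance of $\Delta M_t$ is $\sigma^2+O(\lambda_t)$. Also, $\sum_{s<t}\lambda_s$ is at most $\varepsilon t$ plus twice the number of cookies with $\lambda>\varepsilon$ in the range. By (H1) and the martingale functional central limit theorem [Bi, Theorem 18.2], we obtain:

**(CLT)** If $\overline X_n-\underline X_n=o(n)$ in probability, then $M_{\lfloor n\cdot\rfloor}/\sqrt n\Rightarrow\sigma\mathsf B$.

Let $\lambda_*$ be one quarter of the smallest positive entry of $p$. Any law within distance $2\lambda_*$ of $p(z,\cdot)$ dominates $\frac12p(z,\cdot)$. The *weight* of a cookie is $|d|+\mathbf 1_{\lambda>\lambda_*}$. Let $a_x(k)$ be the total weight of the cookies of index greater than $k$ on level $x$, and put $a_x=a_x(0)$. By (H1), $\mathbb Ea_0<\infty$. For $I=(u,v]$ put
$$\bar I=[u,v],\qquad \|I\|=|I|+\sum_{x\in\bar I}a_x .$$

We use the Tanaka local time
$$V_x(t)=(X_t-x)^+-(X_0-x)^+-\sum_{s<t}\mathbf 1_{X_s>x}\,\Delta X_s .$$
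Its increment is $(X_{t+1}-x)^+$ if $X_t\le x$, and $(x-X_{t+1})^+$ otherwise. Thus the increments lie in $[0,J]$ and vanish unless the step crosses the cut between $x$ and $x+1$. Each upcrossing of that cut contributes at least $1$. For $I=(u,v]$,
$$V_u(t)-V_v(t)=\phi_I(X_t)-\phi_I(0)-D_I(t)-M_I(t),\tag{2}$$
where $\phi_I(x)=(x-u)^+-(x-v)^+\in[0,|I|]$. Set
$$\tau_I(k)=\inf\{t:V_x(t)>k\text{ for all }x\in I\},\qquad \tau_x(k)=\tau_{\{x\}}(k).$$

We also need slightly perturbed walks. Consider a process on $\mathbb S$ that starts at level $0$ and has horizontal steps bounded by $J$. Call it *$\eta$-close on $I$* if, whenever $X_t\in I$, the conditional law of its next position is within $L^1$ distance $\eta$ of the current cookie. The definitions above are pathwise and apply to such a process. Then $M_I$ is a martingale plus a drift of total variation at most $J\eta N_I$.

**Lemma 1.** *Let $I=(u,v]$, and let the process be $\eta$-close on $\bar I$, with $\eta\le c/|I|$.*

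*(a) For stopping times $\tau_0\le\tau$, let $\bar N_x,\bar V_x$ be the conditional expectations, given $\mathcal F_{\tau_0}$, of the increments of $N_x,V_x$ over $[\tau_0,\tau]$. For $x,x'\in\bar I$,*
$$\bar N_x\le C\bar V_x+a_x,\qquad \bar V_{x'}\le C(\bar V_x+\|I\|).$$

*(b) For $k\ge1$ and $x\in\bar I$,*
$$E\big[N_x(\tau_I(k))+V_x(\tau_I(k))\big]\le Ck\|I\|.$$

*Proof.* (a) By monotone convergence we may take the times bounded. A step from level $x$ with $\lambda_t\le\lambda_*$ increases $V_x$ by at least $c$ in conditional mean. There are at most $a_x$ other steps from that level. This proves the first bound.

Optional stopping in (2) gives
$$|\bar V_x-\bar V_{x'}|\le\|I\|+J\eta\sum_{w\in I}\bar N_w\le C\|I\|+C\eta|I|\max_{w\in\bar I}\bar V_w .$$
Maximize over $x'$ and absorb the last term.

(b) Wait alternately until $X\le u$ and until $X>v$. During a wait of the first kind, $V_u$ increases by at most $J$. During a wait of the second kind, $V_v$ increases by at most $J$. By (a), each wait contributes at most $C\|I\|$ to the expectation. After $k+1$ waits of each kind, every $V_x$ with $x\in I$ exceeds $k$. ∎

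In particular, exit times from bounded intervals have finite mean under $P$.

Let $S_z(k)=\inf\{t:N_z(t)=k\}$. Let $\rho_x(K)$ be the weight still unused on level $x$ at time $\tau_x(K)$, with $\rho_x(K)=0$ if that time is infinite.

**Lemma 2.** *There is a constant $K_0$ with the following property. Put $\hat a_x=\sum_{|w-x|\le K_0}a_w$, and let the process be $\lambda_*$-close on $[x-K_0,x+K_0]$. Then, for every site $z$ of level $x$ and all $k,K\ge1$,*
$$EV_x(S_z(k))\le C(k+\hat a_x),$$
$$E\rho_x(K)\le\bar\rho_x(K):=a_x(\lceil\sqrt K\rceil)+a_x\min\{1,C(\sqrt K+\hat a_x)/K\}.$$
*Moreover, $\mathbb E\bar\rho_0(K)\to0$ as $K\to\infty$.*

*Proof.* If $p(z',z'')>0$ and $\tau$ is a bounded stopping time, counting steps from $z'$ to $z''$ gives
$$EN_{z''}(\tau)+1\ge c\,\big(EN_{z'}(\tau)-a_{\ell(z')}\big).$$
Every site within $J$ levels of $x$ is joined to $z$ by a $p$-path of bounded length. Iterating along these paths and using $V_x\le JN_{[x-J,x+J]}$ proves the first bound.

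Take $k=\lceil\sqrt K\rceil$. If $V_x(S_z(k))\le K$ for every site $z$ of level $x$, then $\rho_x(K)\le a_x(k)$. Markov's inequality gives the second bound. The last statement follows by dominated convergence. ∎

## 3. The probability of a backtrack

The next lemma shows that, up to a small error, the drift consumed on a return trip through an interval points in the direction of that trip. If $\delta<1$, it is at least proportional to the number of rarely crossed levels.

**Lemma 3.** *Given $\varepsilon>0$ and $k_0$, there are an integer $L$, a number $\eta>0$, and a stationary sequence $\psi_u(\omega)\ge0$ with $\mathbb E\psi_0\le\varepsilon$, such that the following holds. For each $I=(u,u+L]$ with $u\ge0$, there is a path functional $\mathcal R_I\ge0$ satisfying*
$$D_I(s)-D_I(t)\ge(1-\delta^+)\,\#\{x\in I:V_x(s)\le k_0\}-\mathcal R_I$$
*whenever $s<t$, $X_s\ge u+L$ and $X_t\le u$. Moreover, $E\mathcal R_I\le L\psi_u$ for every process that is $\eta$-close on $[u-K_0,u+L+K_0]$.*

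*Proof.* Take integers $k\ge\max(k_0,1)$ and $m\ge2$, to be chosen below. Put $L=m^{m^2}$ and $\eta=c/L$. For $0\le j\le m^2$, *generation $j$* is the partition of $I$ into intervals of length $m^j$. Each interval $B$ of generation $j\ge1$ has $m$ children $B_1,\dots,B_m$, listed from left to right. Call $B$ *thin* at time $t$ if $t<\tau_B(k)$.

Consider any time $t$ with $X_t\le u$ or $X_t\ge u+L$. Put $\nu=0$ in the first case and $\nu=1$ in the second. Then $\phi_B(X_t)-\phi_B(0)=\nu|B|$ for all $B\subset I$. For $B$ of generation at least $1$, approximate $D_B(t)$ by $\nu|B|$ if $B$ is thin, and by $\delta|B|$ otherwise. We bound the error in three cases.

*(i) $B$ is not thin.* The error is at most
$$\mathcal R'_B=\Big|\sum_{x\in B}(\delta_x-\delta)\Big|+\sum_{x\in B}\rho_x(k).$$

*(ii) All children of $B=(u',v']$ are thin.* By (2), the error is at most
$$\mathcal R''_B=V_{u'}(\tau_{B_1}(k))+V_{v'}(\tau_{B_m}(k))+\sup_{t'}\Big|\sum_{i=1}^mM_{B_i}(t'\wedge\tau_{B_i}(k))\Big|.$$
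By Lemma 1(b), the expected number of steps contributing to the last sum is at most $Ck|B|\|B\|/m$. Doob's inequality and $\eta|B|\le c$ therefore give
$$E\mathcal R''_B\le Ck\big(\|B_1\|+\|B_m\|+\|B\|/m\big)+C\sqrt{k|B|\|B\|/m}.$$
The $\mathbb P$-mean of this bound is at most $C|B|(k/m+\sqrt{k/m})$.

*(iii) $B$ is thin and has a child that is not thin.* The error is at most
$$(1+\sqrt m)|B|+\sum_{x\in B}(a_x-\sqrt m)^+.$$
Subintervals of a non-thin interval are non-thin. Hence the non-thin children of thin intervals, taken over all generations, are pairwise disjoint. So the intervals of type (iii), over all generations, have total length at most $mL$.

Let $\Theta(t)$ be the average, over $1\le j\le m^2$, of the total length of the thin intervals of generation $j$. Summing within each generation and averaging gives
$$|D_I(t)-\delta L-(\nu-\delta)\Theta(t)|\le\tfrac12\mathcal R_I,$$
where
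$$\tfrac12\mathcal R_I=\frac1{m^2}\sum_B(\mathcal R'_B+\mathcal R''_B)+\frac{(1+\sqrt m)L}{m}+\sum_{x\in I}(a_x-\sqrt m)^+ .$$
This functional does not depend on $t$. The bounds above and Lemma 2 give $E\mathcal R_I\le L\psi_u$ for a stationary sequence $\psi$ whose mean is at most a constant times
$$\sup_{n\ge m}\mathbb E\Big|\frac1n\sum_{x=1}^n(\delta_x-\delta)\Big|+\mathbb E\bar\rho_0(k)+\frac km+\sqrt{\frac km}+\mathbb E(a_0-\sqrt m)^+ .$$
Choose $k$ and then $m$ large enough that $\mathbb E\psi_0\le\varepsilon$.

Finally, let $s<t$ be as in the statement. Since $0\le\Theta(t)\le\Theta(s)$,
$$D_I(s)-D_I(t)\ge(1-\delta)\Theta(s)+\delta\Theta(t)-\mathcal R_I\ge(1-\delta^+)\Theta(s)-\mathcal R_I .$$
Every $x\in I$ with $V_x(s)\le k_0$ lies in a thin interval of every generation, so $\Theta(s)$ is at least the number of such $x$. ∎

### A change of measure

Fix integers $x\ge R\ge1$. Define
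$$\theta_x=\inf\{t\ge T_x:X_t\le x-R\},\qquad A_x=\{\theta_x<T_{x+J}\}.$$
Thus $A_x$ is the event of a backtrack of depth $R$ from $x$.

Let $h(v)=(x+J-v)^+$, viewed also as a function of sites. For a cookie $\pi$ on a level $v<x+J$, put $q=\pi(h)/h(v)$. Define
$$\kappa_x=\sum\big(-\log q-d/h(v)\big)^+\in[0,\infty],$$
where the sum is over all such cookies. This defines a stationary sequence $(\kappa_x)_{x\in\mathbb Z}$.

We have $\mathbb P(\kappa_x<\infty)>0$. Indeed, $q\ge1-d/h$, so a term with $|d|\le h/2$ is at most $d^2/h^2$. The sum of these terms has finite mean. Only finitely many cookies have $|d|>h/2$, and their terms are finite if $q>0$. Positivity of $q$ is automatic for $v<x$. By (H2), it holds on all the levels $x,\dots,x+J-1$ with positive probability.

If $\kappa_x<\infty$, let $Q_x$ be the law that agrees with $P$ until $T_x$ and afterwards replaces each cookie $\pi$ by $\pi(z')h(z')/\pi(h)$. On levels with $h\ge2J$, this process is $(4J/h)$-close.

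Under $Q_x$ the walk stays below $x+J$. Moreover, $\theta_x<\infty$ a.s. on $\{T_x<\infty\}$. Otherwise the walk would eventually stay in a finite set. From a site visited infinitely often, it eventually steps left with probability bounded below at each visit. So there could be no lowest level visited infinitely often, a contradiction.

For $1\le s\le R$ put
$$\Gamma_x(s)=\sum_{x-s<v<x+J}\frac{D_v(T_x)-D_v(\theta_x)}{h(v)} .$$
For a path in $A_x$, the likelihood ratio $dP/dQ_x$ between $T_x$ and $\theta_x$ equals $h(X_{T_x})h(X_{\theta_x})^{-1}\prod_tq_t$. Hence, for $A\in\mathcal F_{\theta_x}$, on $\{T_x<\infty\}$,
$$P(A\cap A_x\mid\mathcal F_{T_x})\ge\frac{e^{-\kappa_x}}{R+2J}\,E_{Q_x}\big[\mathbf 1_Ae^{\Gamma_x(R)}\mid\mathcal F_{T_x}\big].\tag{3}$$

For a fixed integer $k\ge1$, define the set of rarely crossed levels
$$G_x=\{0\le v<x:V_v(T_x)\le k\},$$
with $G_x=\emptyset$ if $T_x=\infty$.

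**Lemma 4.** *Fix $k$. For $1\le r\le R\le x$ with $\kappa_x<\infty$, there are random variables $\mathcal E_x\ge0$ such that, $Q_x$-a.s. on $\{T_x<\infty\}$,*
$$\Gamma_x(s)\ge(1-\delta^+)\sum_{j=1}^s\frac{\mathbf 1\{x-j\in G_x\}}j-\mathcal E_x\qquad\text{for }s\in\{r,R\}.\tag{4}$$
*As $R\to\infty$, uniformly in $r$,*
$$\limsup_{n\to\infty}\frac1n\sum_{R\le x\le n,\ \kappa_x<\infty}E_{Q_x}\mathcal E_x=o(\log R).$$

*Proof.* Apply Lemma 3 with $k_0=k$, at the times $T_x<\theta_x$, to the intervals
$$I_i=(x-(i+1)L,\ x-iL],\qquad i_0\le i<\lfloor s/L\rfloor .$$
Here $i_0=i_0(\varepsilon,k)$ is large enough that $Q_x$ has the required closeness. On $I_i$ we have $|1/h-1/(iL)|\le(L+J)/(iL)^2$. At most $(i_0+1)L+J$ levels in the definition of $\Gamma_x(s)$ are not covered. Also, $|D_v(T_x)-D_v(\theta_x)|\le a_v$.

Thus (4) holds with error $\sum_i\mathcal R_{I_i}/(iL)$ plus a stationary function of the environment whose mean is at most $C_{\varepsilon,k}$. Add the errors for $s=r$ and $s=R$. By the ergodic theorem, the upper limit in the statement is at most $2\varepsilon\log R+C_{\varepsilon,k}$. Now let $\varepsilon$ tend to $0$ sufficiently slowly with $R$. ∎

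## 4. Rarely crossed levels and the proof of Theorem A

The key property is:

**(T)** For every $k$, $|G_n|/n\to0$ in probability.

Suppose that (T) fails. Then there are $k$ and $\alpha\in(0,1)$ such that $P(|G_n|\ge\alpha n)\ge\alpha$ for infinitely many $n$. In arguments by contradiction we consider only these $n$.

Choose $K$ with $\mathbb P(\kappa_0\le K)>0$. By ergodicity, choose $j_0$ such that
$$\mathbb P(\kappa_x>K\text{ for all }0\le x<j_0)<\alpha/8 .$$
Given $\varepsilon>0$ and $r\le R$, call $x\in[R,n-J]$ *ready* if $T_x<\infty$, $\kappa_x\le K$, and
$$|G_x\cap[x-j,x)|\ge\alpha(j-j_0)/2\quad\text{for }1\le j\le R,\tag{5}$$
$$E_{Q_x}[\mathcal E_x\mid\mathcal F_{T_x}]\le\varepsilon\log R.\tag{6}$$
Readiness is $\mathcal F_{T_x}$-measurable.

**Lemma 5.** *If (T) fails, there are positive constants $c_1,C_1,C_2$, independent of $\varepsilon,r,R$, such that the following holds for large $R$ and then large $n$.*

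*(a) Any $R$ consecutive levels contain at most $C_1$ ready points $x$ for which $A_x$ occurs.*

*(b) With probability at least $\alpha/2$, at least $c_1n$ ready points satisfy*
$$\operatorname{dist}(x,G_n)\le j_0\quad\text{and}\quad P(A_x\mid\mathcal F_{T_x})\le C_2/R .$$

*Proof.* (a) If $A_x$ occurs and $T_{x+J}<\infty$, then every $V_v$ with $v\in[x-R,x)$ increases between $T_x$ and $T_{x+J}$. So a given level belongs to $G_x\cap[x-R,x)$ for at most $J(k+1)$ points $x$ for which $A_x$ occurs. For ready $x$ and $R\ge2j_0$, this set has at least $\alpha R/4$ elements. Double counting gives (a) with $C_1=8J(k+1)/\alpha$.

(b) Suppose $|G_n|\ge\alpha n$. Call $x\in(0,n]$ *dense* if $|G_n\cap[x-j,x)|\ge\alpha j/2$ for all $1\le j\le x$.

We use the usual rising-sun covering. Start from $x=n$. If $x$ is not dense, remove an interval $[x-j,x)$ witnessing this and continue from $x-j$. If $x$ is dense, remove $\{x-1\}$ and continue from $x-1$. Intervals of the first kind contain at most $\alpha n/2$ points of $G_n$ in total. So there are at least $\alpha n/2$ dense points.

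Move each dense $x$ to the first $x'\ge x$ with $\kappa_{x'}\le K$. For large $n$, all but $\alpha n/8$ of the dense points move by less than $j_0$. Discard also those outside $[R,n-J-j_0]$. We have $x-1\in G_n$ and $G_n\cap[0,x')\subset G_{x'}$. We therefore obtain at least $\alpha n/(4j_0)$ distinct points within distance $j_0$ of $G_n$ that satisfy all conditions for readiness except possibly (6).

Since $P$ and $Q_x$ agree on $\mathcal F_{T_x}$, Lemma 4 shows that the expected number of points violating (6) is an arbitrarily small multiple of $n$ when $R$ is large. By (a),
$$E\sum_{x\text{ ready}}P(A_x\mid\mathcal F_{T_x})\le2C_1n/R .$$
So the expected number of ready points with $P(A_x\mid\mathcal F_{T_x})>C_2/R$ is at most $2C_1n/C_2$. For large $C_2$, Markov's inequality gives (b) with $c_1=\alpha/(8j_0)$. ∎

**Proposition 6.** *If $-1\le\delta<1$, then (T) holds.*

*Proof.* Suppose not. Take $r=R$ and $\varepsilon=(1-\delta^+)\alpha/4$. For ready $x$, (5) and summation by parts give
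$$\sum_{j\le R}\frac{\mathbf 1\{x-j\in G_x\}}j\ge\frac\alpha2\log R-C .$$
By (3), (4), (6) and Jensen's inequality, $P(A_x\mid\mathcal F_{T_x})\ge cR^{-1+\varepsilon}$. For large $R$ this contradicts Lemma 5(b). ∎

**Lemma 7.** *If (T) holds, then*
$$\frac1n\sup_{t\le T_n}|D_+(t)-\delta\overline X_t|\to0\quad\text{in }L^1(P).$$

*Proof.* On $\{T_n<\infty\}$, the weight unused in $(0,n)$ at time $T_n$ is at most
$$\sum_{0<x<n}\rho_x(k)+A|G_n|+\sum_{0<x<n}(a_x-A)^+$$
for any $A>0$. Let $n\to\infty$ and then $k,A\to\infty$. By Lemma 2, (T) and the ergodic theorem, this unused weight is $o(n)$ in probability.

Apply this at the finitely many levels $i\varepsilon n\le n$. If $\overline X_t$ lies between $i\varepsilon n$ and $(i+1)\varepsilon n+J$, the drift consumed in $(0,i\varepsilon n)$ is $\delta i\varepsilon n+o(n)$, uniformly in such $t$. The remaining visited positive levels have total weight at most $C\varepsilon n+o(n)$. Letting $\varepsilon\to0$ gives convergence in probability. The variables are bounded uniformly in $n$, so they converge in $L^1$. ∎

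The hypotheses are preserved by reflection, which changes $\delta$ to $-\delta$. Hence, for $-1<\delta\le1$,
$$\frac1n\sup_{t\le T_{-n}}|D_-(t)+\delta\underline X_t|\to0\quad\text{in }L^1(P).\tag{7}$$

**Proof of Theorem A.** Write
$$X_t=M_t+\delta(\overline X_t-\underline X_t)+\xi_t,$$
and let $\zeta=T_{K\sqrt n}\wedge T_{-K\sqrt n}$. By Lemma 7 and (7), $\sup_{t\le\zeta}|\xi_t|=o(\sqrt n)$ in probability for each fixed $K$.

On any time interval, the increase of $\overline X-\underline X$ is at most the oscillation of $X$. Therefore
$$(1-|\delta|)\operatorname{osc}_{[s,t]}X\le\operatorname{osc}_{[s,t]}M+2\sup_{u\le t}|\xi_u|.\tag{8}$$
Together with Doob's inequality, this gives
$$\limsup_nP(\zeta\le Tn)\le \frac{CT}{(1-|\delta|)^2K^2}.$$
So, up to time $Tn$, the range is $O(\sqrt n)$ and $\xi$ is uniformly $o(\sqrt n)$, both in probability. Thus (CLT) applies. By (8), the rescaled pair $(X,M)$ is tight and its limit points are continuous.

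Write a limit point as $(\sigma\mathsf W,\sigma\mathsf B)$. It satisfies (1). The rescaled martingales are bounded in $L^2$ at each fixed time, so $\mathsf B$ is a martingale, and hence a Brownian motion, in the joint filtration. Uniqueness for (1) identifies the limit. ∎

## 5. An approximate Ray–Knight identity

From now on we assume (H3). By reflection we may take $\delta=1$. The $a_x$ are now uniformly bounded, and $\bar\rho_x(K)\le CK^{-\gamma/2}$.

We have $X_t^-=V_0(t)-D_-(t)-M_-(t)$. Optional stopping at $T_n\wedge T_{-L}$, together with (7), gives
$$L\,P(T_{-L}<T_n)\le EV_0(T_n)+o(L)\qquad(L\to\infty),\tag{9}$$
uniformly in $n$. Since $V_n(T_n)\le J$, Lemma 1(a) gives $EV_0(T_n)\le Cn$. Hence $T_n<\infty$ a.s.

We also need moment bounds. Suppose adapted variables $\chi_t\ge0$ satisfy $E[\sum_{s\ge t}\chi_s\mid\mathcal F_t]\le A$ for all $t$. Expanding the power and conditioning successively gives Khas'minskii's bound $E(\sum_t\chi_t)^j\le j!A^j$. Combine this with Lemma 1(a), the Burkholder–Davis–Gundy (BDG) inequality, and (2). For $I=(u,v]$, $x\in\bar I$, $y\ge|I|$ and $\tau=\tau_x(y)$, we get
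$$\|N_I(\tau)\|_j\le C_jy|I|,\qquad \Big\|\sup_{t\le\tau}\big(|M_I(t)|+|V_u(t)-V_v(t)|\big)\Big\|_j\le C_j\sqrt{y|I|}.\tag{10}$$

Fix $n$. For $v<n$, let $\mathcal G_v$ be generated by the ordered list of those steps $(Z_t,Z_{t+1})$, $t<T_n$, for which $\max(X_t,X_{t+1})>v$. The times of the steps are not recorded. These $\sigma$-fields increase as $v$ decreases. The variables $V_x(T_n)$ for $x\ge v$, and $D_x(T_n)$ for $x>v$, are $\mathcal G_v$-measurable.

The next lemma replaces the spatial Markov property. It says that little information passes through a stretch of levels whose cookies are mostly used up.

**Lemma 8.** *Let $v<n$, $b\le v-J$ and $k,m\ge1$. Let $S$ be the maximum of $S_z(k)$ over the sites with level in $(b-m,b]$. Let $Y$ be a martingale with $Y_0=0$ and $E\sum_t|\Delta Y_t|<\infty$. Suppose that $\Delta Y_t=0$ unless $S\le t<T_n$ and $X_t\le b-m$. Then*
$$E\big|E[Y_\infty\mid\mathcal G_v]\big|\le Ck^{-\gamma}E\sup_t|Y_t|+Ce^{-cm}E\sum_t|\Delta Y_t| .$$

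*Proof.* Let $\Xi$ be any function of the list generating $\mathcal G_v$, with $|\Xi|\le1$. It suffices to bound $E[\Xi Y_\infty]$.

Continue a given finite path by the walk that uses the cookies on levels above $b$ and uses $p$ on all other levels. Let $\Phi$ be the resulting expectation of $\Xi$, with $\Xi=0$ if $T_n=\infty$. Every step in the list defining $\Xi$ starts above $b$, including the last step before $T_n$. So $\Phi=\Phi(\mathbf l,z)$ depends only on the list $\mathbf l$ of past steps that started above $b$ and on the current site $z$. For fixed $\mathbf l$, it is bounded and $p$-harmonic on $\{\ell\le b\}$.

Let $o_j$ be its oscillation on $\{\ell\le b-j\}$. We claim that $o_j\le Ce^{-cj}$. By optional stopping, its extrema on such a half-strip are attained in the top $J$ levels. Any two sites in $J$ consecutive levels are joined by a $p$-path of bounded length.

Let $\underline\Phi$ be the infimum on $\{\ell\le b-j\}$. For a large constant $K_1$, let $z$ and $z'$ attain the maximum and minimum on $\{\ell\le b-j-K_1\}$. Harmonicity along a path from $z'$ to $z$ gives
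$$\Phi(\mathbf l,z')-\underline\Phi\ge c\,\big(\Phi(\mathbf l,z)-\underline\Phi\big).$$
Hence $o_{j+K_1}\le(1-c)o_j$, which proves the claim.

Let $H_t$ be $\Phi$ evaluated along the actual walk up to time $t\wedge T_n$. Then $H_{T_n}=\Xi$. If $X_t>b$, the increment $\Delta H_t$ has conditional mean zero. If $X_t\le b$, then
$$|\Delta H_t|\le Ce^{-c(b-X_t)},\qquad \big|E[\Delta H_t\mid\mathcal F_t]\big|\le C\lambda_te^{-c(b-X_t)} .$$
By (H3),
$$\sum_{t\ge S}\big|E[\Delta H_t\mid\mathcal F_t]\big|\le C(k^{-\gamma}+e^{-cm}).$$
Since $Y_t=0$ for $t\le S$, the lemma follows from the product rule
$$E[\Xi Y_\infty]=E\sum_tY_t\,E[\Delta H_t\mid\mathcal F_t]+E\sum_t\Delta Y_t\,\Delta H_t .\qquad∎$$

Put $\mu=\gamma/8$. For $y$ larger than a suitable constant $y_0$, put $W=\lceil y^{1-\mu}\rceil$. In the next two lemmas,
$$B=(u,v],\qquad 0\le u<v<n,\qquad |B|=W,\qquad\tau=T_n\wedge\tau_v(2y).$$

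**Lemma 9.** *If $(K_t)$ is adapted and $\|\sup_{t<\tau}|K_t|\|_2\le C$, then*
$$E\Big|E\Big[\sum_{t<\tau}K_t\,\Delta M_B(t)\,\Big|\,\mathcal G_v\Big]\Big|\le CWy^{-\mu/2}.$$

*Proof.* Put $w=\lceil y^{1-3\mu}\rceil\ge\sqrt y$ and $m=\lceil y^\mu\rceil$. Split $B$ into $O(y^{2\mu})$ intervals $B'=(u',v']$ with lengths between $w$ and $2w$. For each $B'$, take $b=v'-J$ and $k=w$ in Lemma 8. Call a step from $B'$ at a time $t<\tau$ *shielded* if $t\ge S$ and $X_t\le b-m$.

By Lemma 1(a), the top $m+J$ levels of $B'$ contribute at most $Cmy$ steps in expectation. By Lemmas 1(a) and 2, $EN_{B'}(S_z(w))\le Cw^2$ for each of the $O(m)$ sites defining $S$. So the expected total number of unshielded steps is at most
$$Cy^{2\mu}m(y+w^2)\le Cy^{2-3\mu}.$$
By BDG and Cauchy–Schwarz, their contribution to the sum has $L^1$ norm at most $Cy^{1-3\mu/2}\le CWy^{-\mu/2}$.

Let $Y$ be the contribution of the shielded steps of one interval $B'$. By (10), BDG and Cauchy–Schwarz, $E\sup_t|Y_t|\le Cy$ and $E\sum_t|\Delta Y_t|\le Cy^2$. Lemma 8 gives
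$$E\big|E[Y_\infty\mid\mathcal G_v]\big|\le Cy^{1-\gamma/2}=Cy^{1-4\mu}.$$
The sum over all $B'$ is at most $Cy^{1-2\mu}$. ∎

Fix a smooth concave function $f$ on $[0,\infty)$ with $f(0)=0$, $f'=1$ on $[0,1]$, and $f'=0$ on $[2,\infty)$. Put
$$f_y(s)=yf(s/y),\qquad g(s)=-sf''(s)\ge0 .$$
From now on, $V_x$ without a time argument means $V_x(T_n)$. We also write
$$\Lambda_I=|I|-D_I(T_n).$$

**Lemma 10.** *The variable*
$$\xi_B=f_y(V_u)-f_y(V_v)-\Lambda_B+Wg(V_v/y)$$
*is $\mathcal G_u$-measurable and satisfies*
$$E\xi_B^2\le CyW,\qquad E\big|E[\xi_B\mid\mathcal G_v]\big|\le CWy^{-\mu/2}+\Big|\sum_{x\in B}(\delta_x-1)\Big| .$$

*Proof.* Measurability follows from the definition of $\mathcal G_u$. Put $U=V_u(\tau)-V_v(\tau)$ and $\mathsf M=M_B(\tau)$. If $\tau=T_n$, then $U=\Lambda_B-\mathsf M$ by (2). If $\tau<T_n$, then $V_v(\tau)>2y$, and monotonicity gives
$$0\le f_y(V_v)-f_y(V_u)\le f_y(V_v(\tau))-f_y(V_u(\tau)).$$
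In both cases $|f_y(V_u)-f_y(V_v)|\le|U|$. Since $|\Lambda_B|\le CW$, the second moment bound follows from (10).

When $\tau<T_n$, the derivatives of $f_y$ vanish at $V_v(\tau)$ and at $V_v$. So in both cases Taylor's formula gives
$$f_y(V_u)-f_y(V_v)=f_y'(V_v)(\Lambda_B-\mathsf M)+\tfrac12f_y''(V_v)(\Lambda_B-\mathsf M)^2+O(|U|^3/y^2).$$
Call a term *negligible* if its conditional expectation given $\mathcal G_v$ has $L^1$ norm $O(Wy^{-\mu/2})$. By (10), the Taylor remainder is negligible.

*The linear term.* Since $V_v$ is $\mathcal G_v$-measurable, Lemma 9 shows that $f'_y(V_v)\mathsf M$ is negligible.

The term $(1-f_y'(V_v))\Lambda_B$ vanishes unless $V_v>y$. Its absolute value is at most $|\sum_{x\in B}(\delta_x-1)|$ plus the weight unused in $B$ at time $T_n$. For $x\in B$, (10) gives $P(V_v>y,\ V_x\le y/2)\le CW/y$. So the expected unused weight on $\{V_v>y\}$ is at most
$$\sum_{x\in B}\big(CW/y+\bar\rho_x(y/2)\big)\le CWy^{-\mu}.$$

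*The quadratic term.* Since $|f_y''|\le C/y$, we may replace $(\Lambda_B-\mathsf M)^2$ by $\mathsf M^2$ with negligible error. Write
$$\mathsf M^2=\mathsf Q+2\sum_{t<\tau}M_B(t)\Delta M_B(t),\qquad \mathsf Q=\sum_{t<\tau}(\Delta M_B(t))^2 .$$
The contribution of the stochastic sum is negligible by Lemma 9 with $K_t=M_B(t)/y$.

For each step, direct summation gives
$$2\sum_{x\in\mathbb Z}\Delta V_x(t)=(\Delta X_t)^2+\Delta X_t,$$
and only levels within distance $J$ of $X_t$ contribute. It follows that
$$\mathsf Q=2\sum_{x\in B}V_x(\tau)+O(W+|\mathsf M|+N'),$$
where $N'$ counts the steps before $\tau$ from levels within distance $J$ of $u$ or $v$. Lemma 1(a) gives $EN'\le Cy$. By (10), $E|V_x(\tau)-V_v(\tau)|\le C\sqrt{yW}$ for $x\in B$. Hence
$$E|\mathsf Q-2WV_v(\tau)|\le CW\sqrt{yW}.$$
Up to negligible terms, the quadratic term therefore equals $WV_vf_y''(V_v)=-Wg(V_v/y)$. ∎

**Proposition 11.** *Fix an integer $y_1\ge y_0$. Uniformly in $y_2\in[y_1,n]$ and $0\le s<n$, as $n\to\infty$,*
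$$E\Big|\Lambda_{(s,n]}\log\frac{y_2}{y_1}-\sum_{s<v\le n}\chi(V_v)\Big|\le C\sqrt{ny_2}+\big(Cy_1^{-\mu/2}+o(1)\big)n.\tag{11}$$
*Here $C$ does not depend on $y_1$, and $\chi(V)=f'(V/y_2)-f'(V/y_1)$. The function $\chi$ takes values in $[0,1]$ and equals $1$ on $[2y_1,y_2]$.*

*Proof.* Let $y_0\le y\le n$. Sum $\xi_B$ over the intervals $B=(v-W,v]\subset(s,n)$ with $v$ in a fixed residue class modulo $W$.

The terms $f_y(V_u)-f_y(V_v)$ telescope to $O(y)$. The terms $\Lambda_B$ sum to $\Lambda_{(s,n]}+O(W)$. The variables $\xi_B-E[\xi_B\mid\mathcal G_v]$, taken from right to left, are martingale differences, so their sum has $L^2$ norm $O(\sqrt{ny})$. Averaging over the residue classes gives
$$E\Big|\Lambda_{(s,n]}-\sum_{s<v\le n}g(V_v/y)\Big|\le C\sqrt{ny}+\sum_{v=1}^n\varepsilon_v(y),$$
where
$$\varepsilon_v(y)=Cy^{-\mu/2}+\frac1W\Big|\sum_{v-W<x\le v}(\delta_x-1)\Big| .$$
By (H3), $\mathbb E\varepsilon_v(y)\le Cy^{-\mu/2}$.

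Integrate against $dy/y$ over $[y_1,y_2]$, using
$$\int_{y_1}^{y_2}g(V/y)\,\frac{dy}y=\chi(V).$$
Finally, apply the ergodic theorem to the stationary sequence $\int_{y_1}^\infty\varepsilon_v(y)\,dy/y$. ∎

We record two consequences. First take $y_1$ fixed and $y_2=n$ in (11). Optional stopping in (2), justified by Lemma 1(a), gives $EV_s=E\Lambda_{(s,n]}+O(1)$. Hence, for large $n$,
$$E|\Lambda_{(s,n]}|+EV_s(T_n)\le\frac{Cn}{\log n}\qquad(0\le s<n).\tag{12}$$
Next take both $y_1$ and $y_2$ fixed. By (11) and (12),
$$\limsup_{n\to\infty}\frac1nE\,\#\{0<v\le n:2y_1\le V_v\le y_2\}\le Cy_1^{-\mu/2},\tag{13}$$
with $C$ independent of $y_1$ and $y_2$.

## 6. Rarely crossed levels at criticality

**Proposition 12.** *Under (H3), property (T) also holds for $\delta=1$.*

*Proof.* Suppose not. Use Lemma 5 with
$$\beta=\mu/40,\qquad\varepsilon=\beta/20,\qquad r=\lfloor R^{1-\beta}\rfloor .$$
Constants in this proof do not depend on $R$. We will find more levels with large local time than (13) allows.

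*Step 1: there are many backtracks that receive little help from the cookies.* Define
$$A_x'=A_x\cap\{\Gamma_x(R)-\Gamma_x(r)\le5\varepsilon\log R\}.$$
Let $x$ be ready, with $P(A_x\mid\mathcal F_{T_x})\le C_2/R$. By (3), $E_{Q_x}[e^{\Gamma_x(R)}\mid\mathcal F_{T_x}]\le C$. By Markov's inequality and (6), with conditional $Q_x$-probability at least $1/2$ we have both $\Gamma_x(R)\le C$ and $\mathcal E_x\le4\varepsilon\log R$. On this event, (4) shows that $\Gamma_x(r)$ and $\Gamma_x(R)$ are both at least $-4\varepsilon\log R$. A second use of (3) gives, for large $R$,
$$P(A'_x\mid\mathcal F_{T_x})\ge cR^{-1-4\varepsilon}.$$

The variables
$$\mathbf 1_{\{x\text{ ready}\}}\big(\mathbf 1_{A'_x}-P(A_x'\mid\mathcal F_{T_x})\big)$$
are bounded, and they are orthogonal when their indices differ by at least $J$. Split $(0,n]$ into windows of length $R^4$ and sum these variables within each window. The absolute values of the window sums have total expectation at most $Cn/R^2$.

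Now sum over the windows that come within distance $j_0$ of $G_n$, and use Lemma 5(b). With probability at least $\alpha/4$, the event $A_x'$ occurs for at least $cnR^{-1-4\varepsilon}$ ready points within distance $2R^4$ of $G_n$.

*Step 2: each such backtrack produces a slow block.* Consider the blocks $(ir,(i+1)r]\subset(0,n]$. Call such a block $B=(u,v]$ *slow* if
$$V_v(T_n)+2\max_{t\le T_n}|M_B(t)|\ge r/2 .$$
On $A_x'$, some block $B\subset(x-R,x-r]$ satisfies $D_B(T_x)-D_B(\theta_x)\le r/2$. Otherwise, summing over blocks and using the boundedness of $a_v$, we would get
$$\Gamma_x(R)-\Gamma_x(r)\ge\tfrac12\log(R/r)-C>5\varepsilon\log R .$$
Applying (2) between $T_x$ and $\theta_x$ shows that this block is slow.

By Lemma 5(a), each block arises from at most $C_1$ ready points. So the expected number of slow blocks lying within distance $3R^4$ of $G_n$ is at least $cnR^{-1-4\varepsilon}$.

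*Step 3: a slow block usually has many large local times.* Fix a block $B$. Put $y=r^{1-\beta}$ and $\zeta=\min_{v\in\bar B}\tau_v(y)$. The first bound in Lemma 1(a), Khas'minskii's bound and BDG give
$$\Big\|\sup_{t\le\zeta}|M_B(t)|\Big\|_j\le C_j\sqrt{ry}=C_jr^{1-\beta/2}.$$
Taking $j$ large gives $P(B\text{ is slow},\ \zeta>T_n)\le Cr^{-2}$.

By (10) and a union bound, outside another event of probability $Cr^{-2}$,
$$\sup_{t\le\tau_v(y)}|V_{v'}(t)-V_v(t)|\le y/2\quad\text{for all }v,v'\in\bar B\text{ with }|v-v'|\le r^{1-2\beta}.$$
Outside these two events, if $B$ is slow then it contains at least $\lfloor r^{1-2\beta}\rfloor$ levels with $V_{v'}\ge y/2\ge\sqrt r$. The expected number of exceptional blocks is at most $Cn/r^3$. With Step 2, this gives
$$E\,\#\{0<v\le n:V_v\ge\sqrt r,\ \operatorname{dist}(v,G_n)\le3R^4\}\ge cnR^{-4\beta}.\tag{14}$$

*Step 4: the contradiction.* If $\operatorname{dist}(v,G_n)\le3R^4$, then $T_n<\tau_I(k)$ for $I=(v-4R^4,v+4R^4]$. By Lemma 1(b),
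$$P\big(V_v>y_2,\ \operatorname{dist}(v,G_n)\le3R^4\big)\le CkR^4/y_2 .$$
Combine this with (13) for $y_1=\lfloor\sqrt r/2\rfloor$. Let $n\to\infty$ and then $y_2\to\infty$. Since $r\ge\sqrt R$, (14) yields
$$cR^{-4\beta}\le Cr^{-\mu/4}\le CR^{-5\beta}.$$
This is false for large $R$. ∎

## 7. Proof of Theorem B

Put $m_n=n/\log n$.

*The drift left behind.* In (11) take $s=0$ and $y_2=n/\sqrt{\log n}$. By (12), the expected number of levels in $(0,n]$ with $V_v>y_2$ is $o(n)$. By Proposition 12, so is the expected number with $V_v<2y_1$. Also $\log(y_2/y_1)\sim\log n$. Letting $n\to\infty$ and then $y_1\to\infty$ gives
$$\Lambda_{(0,n]}/m_n\to1\quad\text{in }L^1(P).\tag{15}$$
This limit does not depend on the law of the cookies, which is why the constant in Theorem B is universal.

*Backtracking is negligible.* Let
$$U_t=X_t^+-D_+(t)=M_+(t)+V_0(t).$$
By Lemma 1(a), $U$ stopped at $T_n$ is a uniformly integrable submartingale. It starts at $0$ and ends at $\Lambda_{(0,n]}+O(1)$. For $t\le T_n$,
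$$U_t\le m_n+E\big[\,|U_{T_n}-m_n|\ \big|\ \mathcal F_t\big].$$
So (15) and Doob's maximal inequality give
$$\max_{t\le T_n}U_t/m_n\to1\quad\text{in probability}.\tag{16}$$
The maximal inequality for the minimum of a submartingale gives
$$P\Big(\min_{t\le T_n}U_t\le-\varepsilon n\Big)\le\frac{EU_{T_n}^+}{\varepsilon n}\to0 .$$
By Lemma 7 and Proposition 12, $U_t=X_t^+-\overline X_t+o(n)$ in probability, uniformly for $t\le T_n$. Hence
$$\max_{t\le T_n}(\overline X_t-X_t^+)=o(n)\quad\text{in probability}.\tag{17}$$

*The negative half-line is negligible.* Fix $\varepsilon,\varepsilon'\in(0,1)$. By (17), with probability tending to one, $X$ is positive throughout $[T_{\varepsilon n},T_n]$. By (9) and (12),
$$P(T_{-\varepsilon'm_n}<T_{\varepsilon n})\le C\varepsilon/\varepsilon'+o(1).$$
Letting $\varepsilon\to0$ shows that $\underline X_{T_n}=o(m_n)$ in probability.

We have $M_t=U_t-X_t^--D_-(t)$ and $|D_-(t)|\le C(1+|\underline X_t|)$. Writing $\overline M_t=\max_{s\le t}M_s$, we conclude from (16) that
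$$\overline M_{T_n}/m_n\to1\quad\text{in probability}.\tag{18}$$

*Conclusion.* For each $a>0$ we have $m_{an}\sim am_n$. Apply (18) at the levels $an$, with $a$ in a fine finite grid, and use the monotonicity of $\overline M$ and $\overline X$. Together with (17) and the bound on $\underline X$, this gives, for every $K$,
$$\sup_{t\le T_{Kn}}\Big|\frac{X_t}n-\frac{\overline M_t}{m_n}\Big|\to0\quad\text{in probability}.\tag{19}$$
By (18) and Doob's inequality,
$$\limsup_nP(T_{Kn}\le Tm_n^2)\le CT/K^2 .$$
So (19) also holds with the supremum over $t\le Tm_n^2$, and the range at time $Tm_n^2$ is $O(n)=o(m_n^2)$ in probability.

Given a time scale $N$, choose $n=\lceil\frac12\sqrt N\log N\rceil$. Then $m_n\sim\sqrt N$. The bound on the range shows that (CLT) applies, and (19) gives
$$\frac{X_{\lfloor N\cdot\rfloor}}{\frac12\sqrt N\log N}\Rightarrow\sigma\sup_{s\le\,\cdot}\mathsf B_s .$$
This proves Theorem B. ∎

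## References

[BS] A.-L. Basdevant, A. Singh, On the speed of a cookie random walk, *Probab. Theory Related Fields* 141 (2008).

[Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[CD] L. Chaumont, R. A. Doney, Pathwise uniqueness for perturbed versions of Brownian motion and reflected Brownian motion, *Probab. Theory Related Fields* 113 (1999).

[Ch] O. Chakhtoun, *One-dimensional excited random walk with unboundedly many excitations per site*, PhD thesis, CUNY, 2019.

[D] D. Dolgopyat, Central limit theorem for excited random walk in the recurrent regime, *ALEA* 8 (2011), 259–268.

[DK1] D. Dolgopyat, E. Kosygina, Scaling limits of recurrent excited random walks on integers, *Electron. Commun. Probab.* 17 (2012), no. 35.

[DK2] D. Dolgopyat, E. Kosygina, Excursions and occupation times of critical excited random walks, *ALEA* 12 (2015), 427–450.

[DP] B. Davis, J. Peterson, Excited random walks with non-nearest neighbor steps, arXiv:1504.05124.

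[KM] E. Kosygina, T. Mountford, Limit laws of transient excited random walks on integers, *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011), 575–600.

[KMMP] E. Kosygina, L. Marêché, T. Mountford, J. Peterson, Functional limit theorems for self-interacting random walks, arXiv:2610.28935.

[KMP] E. Kosygina, T. Mountford, J. Peterson, Convergence of random walks with Markovian cookie stacks to Brownian motion perturbed at extrema, *Probab. Theory Related Fields* 182 (2022).

[KP] E. Kosygina, J. Peterson, Functional limit laws for recurrent excited random walks with periodic cookie stacks, *Electron. J. Probab.* 21 (2016), no. 70.

[KZ] E. Kosygina, M. Zerner, Positively and negatively excited random walks on integers, with branching processes, *Electron. J. Probab.* 13 (2008), 1952–1979.

[PW] M. Perman, W. Werner, Perturbed Brownian motions, *Probab. Theory Related Fields* 108 (1997).

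[T] B. Tóth, Generalized Ray–Knight theory and limit theorems for self-interacting random walks on ℤ, *Ann. Probab.* 24 (1996).

[Z1] M. Zerner, Multi-excited random walks on integers, *Probab. Theory Related Fields* 133 (2005), 98–122.

[Z2] M. Zerner, Recurrence and transience of excited random walks on $\mathbb Z^d$ and strips, *Electron. Commun. Probab.* 11 (2006).
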